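\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathscr U}
\newcommand{\V}{\mathscr V}
\newcommand{\A}{\mathcal A_p}
\newcommand{\Nil}{\mathcal{N}il}
\newcommand{\nlp}{\mathrm{nil}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}

\begin{document}

\title[Non-realization and functors to spectra]{On non-realization results, by way of functors to spectra}
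\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Nguyen, Gaudens, Powell and Schwartz which restrict the nilpotent filtration of the mod $p$ cohomology of a space. Their main theorem, a generalization of Kuhn's strong realization conjecture, is deduced from Lannes' mapping space theorem and an elementary property of functors from $\F_p$-vector spaces to spectra. Their second theorem, at the prime $2$, is deduced from the Bockstein exact sequence.

Both arguments treat the spaces $\map(BV,X)$ together, as one functor of $V$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. We write $H^*$ and $H_*$ for mod $p$ cohomology and homology, $\U$ for the category of unstable modules over the Steenrod algebra $\A$, and $T_V$ for Lannes' functor. The \emph{standing hypotheses} on a space $X$ are those of \cite{NGPS16}: $X$ is $p$-complete and $1$-connected, and every $T_VH^*X$ is $1$-connected and of finite type. They are used only to quote Lannes' mapping space theorem, and Remark \ref{rem:general} shows how to do without them.

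The Krull filtration $\U_0\subset\U_1\subset\cdots$ of $\U$ begins with the category $\U_0$ of locally finite modules. Kuhn's strong realization conjecture \cite{K95} asserts that the cohomology of a space can belong to some $\U_n$ only if it belongs to $\U_0$. It was proved for $p=2$ by Schwartz \cite{S01} and Dehon and Gaudens \cite{DG03}, and for all primes by Gaudens and Schwartz \cite{GS13}.

Nguyen, Gaudens, Powell and Schwartz sharpened this by means of the nilpotent filtration $\{\nlp_iM\}$ of an unstable module $M$. Its quotients have the form $\Sigma^iR_iM$ with $R_iM$ reduced, and the \emph{profile function} of $M$ is
\[
w_M(i):=\inf\{n\in\N \mid R_iM\in\U_n\}\ \in\ \N\cup\{\infty\}.
\]
For a connected space $X$, let $w_X$ be the profile function of $H^*X$ and $q_X$ that of the module of indecomposables $QH^*X$. Our main purpose is to give a simpler proof of the following result.

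\begin{thm}\label{thm:main}
\cite{NGPS16}
Suppose that $X$ satisfies the standing hypotheses and that $\tilde H^*X$ is nilpotent. Then each of the following conditions implies all the others:
\begin{enumerate}
\item $H^*X\in\U_0$;
\item $w_X=0$;
\item $q_X=0$;
\item $w_X\le\id$;
\item $q_X\le\id$;
\item $w_X-\id$ is bounded above.
\end{enumerate}
\end{thm}

The proof in \cite{NGPS16} develops the method of \cite{GS13}. A counterexample is first modified by iterating Kuhn's reduction, collapsing a skeleton and applying $\Omega\Sigma$. The pointed mapping spaces into the resulting $H$-space $Z$ are controlled using the Bott--Samelson theorem, a result of \cite{CCS07} and the absence of phantom maps. The structure of reduced modules in $\U_1$ provides a morphism of unstable algebras, which is realized by a map $\Sigma^sB\Z/p\to Z$. Finally this map is extended over $\Sigma^{s-1}K(\Z/p,2)$, which is impossible because $H^*K(\Z/p,2)$ is reduced.

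The proof below needs none of these steps. The space $X$ is left unchanged, and we consider the functor
\[
F(V)=\big(\Sigma^\infty_+\map(BV^\#,X)\big)^\wedge_p ,
\]
where $V^\#$ is the dual of $V$. Its $n$th cross-effect $E_n$ is a spectrum with cohomology $\bar T^nH^*X$, where $\bar T$ is the reduced $T$-functor. For \emph{any} functor from $\F_p$-vector spaces to spectra, a map $S^s\to E_n$ extends over $\Sigma^{s-1}B\Z/p$ provided that the higher cross-effects are sufficiently connected (Proposition \ref{prop:extend}). Applied to a bottom class, this shows that $E_{n+1}$ has cohomology in degree $s-1$, by the adjunction which defines $\bar T$. That contradicts the assumed connectivity.

Two ideas come from the earlier work. Realizing $\bar T^nH^*X$ by means of mapping spaces is due to Kuhn \cite{K95}. Extending a map along a bar filtration, with the obstructions killed by the connectivity of the iterates of $\bar T$, is due to Gaudens and Schwartz \cite{GS13}, and our count of dimensions is the same as theirs. What is new is to extend a stable natural transformation over the skeleta of $BV$. The obstruction groups are then computed by the Yoneda lemma.

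The same point of view gives the second theorem of \cite{NGPS16}. It is stated there for $1$-connected spaces with cohomology of finite type; these restrictions are not needed here.

\begin{thm}\label{thm:second}
Let $p=2$ and let $X$ be a connected space with $\tilde H^*X$ nilpotent. If $w_X(1)=d$ is finite, then $w_X(2)\ge 2d$.
\end{thm}

As in \cite{NGPS16}, the reason is that cup squares force cup products to be non-trivial. There this is detected in $H^*\Omega X$, using the Eilenberg--Moore spectral sequence and $\mathrm{Ext}^1$ groups of functors; Powell \cite{P15} goes further with the Arone--Goodwillie tower. Here it is detected in $H^1$ and $H^2$ of the mapping spaces.

\bigskip

Section \ref{sect:background} lists the standard facts about $\U$ that are used, and Section \ref{sect:profile} turns bounds on profile functions into bounds on polynomial degrees. The extension property is established in Section \ref{sect:spectra}, and Theorem \ref{thm:main} follows in Section \ref{sect:proof}. Section \ref{sect:bockstein} proves Theorem \ref{thm:second}.

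\section{The Krull and nilpotent filtrations}
\label{sect:background}

Let $\V$ be the category of finite-dimensional $\F_p$-vector spaces. For $V\in\V$, the functor $T_V\colon\U\to\U$ is the left adjoint of $H^*BV\otimes-$; it is covariant in $V$. The left adjoint of $\tilde H^*B\Z/p\otimes-$ is denoted $\bar T$. Let $\Nil_i$ be the localizing subcategory of $\U$ generated by the $i$-fold suspensions. Then $\nlp_iM$ is the largest submodule of $M$ in $\Nil_i$, and the nilpotent modules are the objects of $\Nil_1$.

\begin{thm}\label{thm:standard}
\cite{La92,S94,K14}
\begin{enumerate}
\item $T_V$ is exact and commutes with suspension and with tensor products, naturally in $V$.
\item A module $M$ belongs to $\U_n$ if and only if $\bar T^{n+1}M=0$.
\item If $M\in\Nil_i$, then $T_VM\in\Nil_i$; in particular $T_VM$ is zero in degrees $<i$.
\end{enumerate}
\end{thm}

We use the cross-effects of Eilenberg and Mac Lane \cite{EM54} in the following form. Let $\eps_i$ be the endomorphism of $\F_p^n$ which replaces the $i$th coordinate by zero. These are commuting idempotents, so
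\[
e_n:=(1-[\eps_1])\cdots(1-[\eps_n])
\]
is an idempotent of the monoid ring $\Z[\mathrm{End}(\F_p^n)]$. For a functor $G$ from $\V$ to abelian groups, put
\[
\cre_nG:=e_nG(\F_p^n)=\bigcap_{i=1}^n\ker G(\eps_i).
\]
The \emph{degree} $\deg G$ is the least $d\in\N\cup\{\infty\}$ such that $\cre_nG=0$ for all $n>d$. Since $\cre_n$ is exact, the functors of degree $\le d$ are closed under subquotients and extensions. One has the usual inequality $\deg(G\otimes G')\le\deg G+\deg G'$.

\begin{nota}
For $M\in\U$ and $j\in\N$, let $t^jM$ be the functor $V\mapsto(T_VM)^j$. It is exact in $M$.
\end{nota}

On $H^*B\F_p^n=(H^*B\Z/p)^{\otimes n}$, the idempotent $e_n$ is the projection onto $(\tilde H^*B\Z/p)^{\otimes n}$. Passing to left adjoints gives
\begin{equation}\label{eq:cross}
e_nT_{\F_p^n}M\cong\bar T^nM,\qquad\text{hence}\qquad\cre_nt^jM\cong(\bar T^nM)^j .
\end{equation}

\section{Profile functions and polynomial degrees}
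\label{sect:profile}

\begin{lem}\label{lem:w}
For $M\in\U$ and $j\in\N$, one has $\deg t^jM\le\max_{i\le j}w_M(i)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:standard}(3), $t^jM=t^j(M/\nlp_{j+1}M)$. The module $M/\nlp_{j+1}M$ is a finite extension of the $\Sigma^iR_iM$ with $i\le j$. It is therefore killed by $\bar T^n$ when $n>\max_{i\le j}w_M(i)$. Now apply \eqref{eq:cross}.
\end{proof}

\begin{lem}\label{lem:q}
Let $K$ be a connected unstable algebra whose augmentation ideal $I$ lies in $\Nil_1$. If $w_{QK}\le\id$, then $\deg t^jK\le j$ for all $j$.
\end{lem}

\begin{proof}
Lemma \ref{lem:w} gives $\deg t^jQK\le j$ for all $j$. Hence
\[
t^j\big((QK)^{\otimes k}\big)\cong\bigoplus_{j_1+\cdots+j_k=j}t^{j_1}QK\otimes\cdots\otimes t^{j_k}QK
\]
has degree $\le j$, and so does its quotient $t^j(I^k/I^{k+1})$. It follows that $t^j(K/I^{j+1})$ has degree $\le j$. Finally $t^j(I^{j+1})=0$, because $T_V(I^{j+1})$ is a quotient of $(T_VI)^{\otimes(j+1)}$ and $T_VI$ is zero in degree $0$.
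\end{proof}

\section{Functors to spectra}
\label{sect:spectra}

In this section $F$ is an arbitrary functor from $\V$ to spectra. We write $[-,-]$ for morphisms in the homotopy category of such functors, the weak equivalences being defined objectwise. Pointed spaces are identified with their suspension spectra.

Regard a vector space $V$ as a discrete set pointed by $0$ and, for $n\ge1$, put $P_n(V):=V^{\wedge n}$. Let $b_1,\dots,b_n$ be the standard basis of $\F_p^n$. The next lemma is the analogue for spectra of the familiar description of cross-effects by projective functors (see \cite[Section 4]{K14}).

\begin{lem}\label{lem:yoneda}
Evaluation at the point $b_1\wedge\cdots\wedge b_n$ of $P_n(\F_p^n)$ is an isomorphism
\[
[\Sigma^jP_n,F]\ \cong\ \cre_n\pi_jF\ \subset\ \pi_jF(\F_p^n).
\]
\end{lem}

\begin{proof}
The maps $V_+\to V$ and $V_+\to S^0$ give a natural stable equivalence $V_+\simeq V\vee S^0$, under which the zero endomorphism of $V$ induces the projection onto $S^0$. Smashing $n$ copies shows that $P_n$ is the summand of $V\mapsto(V^n)_+=\Hom(\F_p^n,V)_+$ cut out by $e_n$. By the Yoneda lemma, evaluation at the identity of $\F_p^n$ gives $[\Sigma^j\Hom(\F_p^n,-)_+,F]\cong\pi_jF(\F_p^n)$. Apply $e_n$ to both sides.
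\end{proof}

Let $S^1\to B\Z/p$ be the loop defined by $1\in\Z/p$.

\begin{prop}\label{prop:extend}
Let $n\ge1$ and $s\in\Z$, and suppose that $\cre_{n+k}\pi_{s+k-1}F=0$ for all $k\ge1$. Then every $\alpha\colon S^s\to F(\F_p^n)$ belonging to $\cre_n\pi_sF$ factors through $S^s=\Sigma^{s-1}S^1\to\Sigma^{s-1}B\Z/p$.
\end{prop}

\begin{proof}
Let $B_kV$ be the $k$-skeleton of the nerve $BV$. The non-degenerate $k$-simplices are the $k$-tuples of non-zero vectors, so $B_0V$ is a point and $B_kV/B_{k-1}V=\Sigma^kV^{\wedge k}$, naturally in $V$. Thus the functor
\[
C(V):=\Sigma^{s-1}\,V^{\wedge(n-1)}\wedge BV
\]
is the homotopy colimit of the functors $C_k(V):=\Sigma^{s-1}V^{\wedge(n-1)}\wedge B_{k+1}V$. Here $C_0=\Sigma^sP_n$, and for $k\ge1$ there are cofibre sequences
\[
\Sigma^{s+k-1}P_{n+k}\longrightarrow C_{k-1}\longrightarrow C_k .
\]
By Lemma \ref{lem:yoneda}, $\alpha$ corresponds to a map $C_0\to F$, and the obstruction to extending a map from $C_{k-1}$ to $C_k$ lies in $\cre_{n+k}\pi_{s+k-1}F=0$. So the map extends to $C\to F$.

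Evaluate at $V=\F_p^n$ and restrict to $b_1\wedge\cdots\wedge b_{n-1}\wedge B(\F_pb_n)$. This gives a map $\Sigma^{s-1}B\Z/p\to F(\F_p^n)$. Its restriction to $S^s$ is the value of $C_0\to F$ at $b_1\wedge\cdots\wedge b_n$, which is $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sect:proof}

The link with topology is Lannes' mapping space theorem.

\begin{thm}\label{thm:lannes}
\cite{La92}
If $X$ satisfies the standing hypotheses, evaluation induces an isomorphism of unstable algebras $T_VH^*X\cong H^*\map(BV,X)$, natural in $V\in\V$.
\end{thm}

We also use the $p$-completion of spectra \cite{B79}. It is functorial, preserves connective spectra and does not change mod $p$ homology. A non-zero homotopy group of a $p$-complete spectrum is not $p$-divisible. The Hurewicz theorem therefore takes the following form: if $E$ is connective and $p$-complete and $H_jE=0$ for $j<s$, then $\pi_jE=0$ for $j<s$ and $\pi_sE\to H_sE$ is onto.

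\begin{thm}\label{thm:growth}
Let $X$ satisfy the standing hypotheses. If there is an integer $d$ such that $\deg t^jH^*X\le j+d$ for all $j$, then $H^*X\in\U_0$.
\end{thm}

\begin{proof}
Put $K:=H^*X$ and
\[
F(V):=\big(\Sigma^\infty_+\map(BV^\#,X)\big)^\wedge_p .
\]
Let $E_m$ be the summand of $F(\F_p^m)$ cut out by $e_m$. It is connective and $p$-complete. Each $\eps_i$ is its own transpose, so Theorem \ref{thm:lannes} and \eqref{eq:cross} give the second of the identifications
\[
\pi_jE_m=\cre_m\pi_jF,\qquad H^*E_m\cong\bar T^mK .
\]

Suppose that $K\notin\U_0$, that is, $\bar TK\ne0$. Then there are pairs $(n,s)$ with $n\ge1$ and $(\bar T^nK)^s\ne0$, and all of them satisfy $n-s\le d$, by \eqref{eq:cross}. Choose one with $n-s$ maximal. Then
\begin{equation}\label{eq:vanish}
(\bar T^{n+k}K)^j=0\qquad\text{for }k\ge0\text{ and }j<s+k .
\end{equation}
By the Hurewicz theorem, $\pi_{s+k-1}E_{n+k}=0$ for all $k\ge1$, and some map $\alpha\colon S^s\to E_n$ is non-zero in homology. By Proposition \ref{prop:extend}, followed by the projection $F(\F_p^n)\to E_n$, the map $\alpha$ extends to $\Sigma^{s-1}B\Z/p\to E_n$. Suspending once and taking cohomology, we obtain a non-zero morphism of unstable modules
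\[
\Sigma\bar T^nK\longrightarrow\tilde H^*B\Z/p\otimes\Sigma^s\F_p .
\]
Its adjoint $\Sigma\bar T^{n+1}K\to\Sigma^s\F_p$ is also non-zero. Hence $(\bar T^{n+1}K)^{s-1}\ne0$, contrary to \eqref{eq:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Local finiteness passes to subquotients and to desuspensions, so (1) implies (2) and (3). The implications $(2)\Rightarrow(4)\Rightarrow(6)$ and $(3)\Rightarrow(5)$ are trivial. The hypothesis of Theorem \ref{thm:growth} follows from (6) by Lemma \ref{lem:w}, and from (5) by Lemma \ref{lem:q}. So each of (5) and (6) implies (1).
\end{proof}

For arbitrary spaces there is an unconditional form of Theorem \ref{thm:lannes}, which Dehon and Gaudens \cite{DG03} applied to realization problems. Call a space \emph{$p$-finite} if it has finitely many components, each having finitely many non-trivial homotopy groups, all of which are finite $p$-groups. If $Y$ is $p$-finite, so is $\map(BV,Y)$.

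\begin{thm}\label{thm:morel}
\cite{La92,M96}
For any space $X$ there is a cofiltered diagram $\{X_i\}$ of $p$-finite spaces under $X$ and an isomorphism of unstable algebras, natural in $V\in\V$,
\[
T_VH^*X\cong\colim_iH^*\map(BV,X_i).
\]
\end{thm}

\begin{rmq}\label{rem:general}
Theorem \ref{thm:growth} holds for every space, so in Theorem \ref{thm:main} the standing hypotheses can be replaced by connectedness.

To see this, define $F_i$ from $X_i$ as $F$ was defined from $X$, and use $F:=\holim_iF_i$, whose values are $p$-complete. For a finite spectrum $Y$, the groups $\pi_j(Y\wedge F_i(V))$ are finitely generated $\Z_p$-modules. They are thus compact, their higher derived limits vanish, and
\[
\pi_j(Y\wedge F(V))=\lim\nolimits_i\pi_j(Y\wedge F_i(V)).
\]
Taking $Y=S^0$ shows that $F(V)$ is connective. Taking for $Y$ a finite $(j+1)$-skeleton of $H\F_p$ then gives $H_jF(V)=\lim_iH_jF_i(V)$. By Theorem \ref{thm:morel}, the projections $F\to F_i$ therefore induce $\A$-linear maps $\bar T^mK\to H^*E_m$ which identify $H_*E_m$ with the dual of $\bar T^mK$. This is all that the proof of Theorem \ref{thm:growth} requires.
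\end{rmq}

\section{Using the Bockstein}
\label{sect:bockstein}

In this section $p=2$. We need one more standard fact \cite{HLS93,S94}: a reduced module $R$ lies in $\U_d$ if and only if $\deg t^0R\le d$. The following lemma is a case of the additivity of top cross-effects \cite{EM54}.

\begin{lem}\label{lem:two}
Let $d\ge1$ and let $G$ be a functor of degree $\le d$ from $\V$ to abelian groups. Then $\cre_dG$ is killed by $2$.
\end{lem}

\begin{proof}
Let $\delta\colon\F_2^d\to\F_2^{d+1}$ repeat the last coordinate, and let $\sigma\colon\F_2^{d+1}\to\F_2^d$ add the last two coordinates. Then
\[
\sigma\delta=\sigma\eps_d\eps_{d+1}\delta=\eps_d,\qquad\sigma\eps_d\delta=\sigma\eps_{d+1}\delta=1,\qquad\eps_i\delta=\delta\eps_i\quad(i<d).
\]
Let $y\in\cre_dG$, so that every $\eps_i$ kills $y$. Since $\cre_{d+1}G=0$,
\[
0=[\sigma]\,e_{d+1}[\delta]\,y=[\sigma](1-[\eps_d])(1-[\eps_{d+1}])[\delta]\,y=-2y. \qedhere
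\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
We may assume that $d\ge1$. Put $K:=H^*X$. By nilpotence, $K/\nlp_2K\cong\F_2\oplus\Sigma R_1K$. Hence $w_X(0)=0$, and $t^1K\cong t^0R_1K$ has degree exactly $d$. Choose a non-zero $x\in\cre_dt^1K$.

We first show that $x^2\ne0$. With $X_i$ as in Theorem \ref{thm:morel}, let
\[
G(V):=\colim_iH^1(\map(BV,X_i);\Z/4).
\]
Reduction mod $2$ is onto on $H^0$, so the Bockstein sequence is an exact sequence of functors
\[
0\longrightarrow t^1K\xrightarrow{\ \iota\ }G\xrightarrow{\ \rho\ }t^1K\xrightarrow{\ \Sq^1\ }t^2K ,
\]
in which $\iota\rho$ is multiplication by $2$. In particular $\deg G\le d$, and Lemma \ref{lem:two} shows that $\rho$ vanishes on $\cre_dG$. Since $\cre_d$ is exact, $\Sq^1$ is injective on $\cre_dt^1K$. Thus $x^2=\Sq^1x\ne0$.

Now let $x'$ and $x''$ be the images of $x$ under the two inclusions of $\F_2^d$ in $\F_2^d\oplus\F_2^d$. Linear maps act on $T_VK$ by morphisms of algebras, and each of $\eps_1,\dots,\eps_{2d}$ kills either $x'$ or $x''$. So $x'x''$ belongs to $\cre_{2d}t^2K$. It is non-zero, because the sum map $\F_2^d\oplus\F_2^d\to\F_2^d$ sends it to $x^2$. By Lemma \ref{lem:w},
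\[
2d\le\deg t^2K\le\max\{0,\,d,\,w_X(2)\},
\]
and therefore $w_X(2)\ge2d$.
\end{proof}

\end{document}
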